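\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Fprime}{\mathbb{F}_{\mathrm{prime}}}
\DeclareMathOperator{\rowspace}{rowspace}

\begin{document}
\sloppy

\title[Minors of Asymptotically Good Codes]{On the minors of asymptotically
good linear codes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\bF$ be a finite field of characteristic $p$. A class of linear codes
  over $\bF$ is \emph{asymptotically good} if it has arbitrarily long members
  whose rate and relative distance are bounded away from zero. Nelson and van
  Zwam deduced from the matroid structure theorem of Geelen, Gerards and
  Whittle that every linear code over $\mathrm{GF}(p)$ arises from a member of
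  such a class by puncturing and shortening. We give a short, self-contained
  proof that uses only counting and linear algebra. It also shows that the
  rate need not be bounded away from zero, as long as the dimension tends to
  infinity.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\bF$ is a finite field of order $q$ and characteristic $p$, and
$\Fprime$ is its subfield of order $p$. An \emph{$[n,k,d]$ code} over $\bF$ is
a $k$-dimensional subspace of $\bF^n$ with minimum Hamming distance $d$. We
regard a linear code over $\Fprime$ as a code over $\bF$ by taking its
$\bF$-span. A class of codes is \emph{asymptotically good} if, for some
$\varepsilon > 0$, it contains $[n,k,d]$ codes with $n$ arbitrarily large and
$k,d \ge \varepsilon n$.

To \emph{puncture} a code at a coordinate is to erase that coordinate from all
its words. To \emph{shorten} it is to do the same after discarding the words
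that are nonzero there. A \emph{minor} of a code is the result of any sequence
of these operations. Our purpose is to give a simple proof of the following
theorem of Nelson and van Zwam [\ref{nvz}].

\begin{theorem}\label{main}
  Let $\cC$ be an asymptotically good class of linear codes over $\bF$. Then
  each linear code over $\Fprime$ is a minor of some member of $\cC$.
\end{theorem}

Together with the classical existence of good codes, this determines which
minor-closed classes are asymptotically good.

\begin{corollary}\label{closed}
  A minor-closed class of linear codes over $\bF$ is asymptotically good if
  and only if it contains every linear code over $\Fprime$.
\end{corollary}

Kashyap [\ref{kashyap}] had shown that the graphic binary codes are not
asymptotically good, and the general statement was a conjecture of Geelen,
Gerards and Whittle [\ref{ggw}]. The proof in [\ref{nvz}] reduces to highly
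connected matroids, applies the structure theorem announced in [\ref{ggw}], and
then finds small circuits in perturbations of frame matroids and their duals.
To our knowledge, the very long proof of that structure theorem has not
appeared in full, and no proof of Theorem~\ref{main} avoiding it has been
given.

The proof below needs none of these steps. If $[\,I \mid A\,]$ generates a good
code, then $A$ has many rows, and they are far apart. A counting argument then
gives a large set of columns on which the rows of $A$ display every word in
some two symbols $a,b \in \bF$. Suitably chosen words in two symbols span a
code with any prescribed minor over $\Fprime$, and the theorem follows. The
argument gives an explicit bound (Theorem~\ref{explicit}), although it does not
recover the logarithmic distance bound for highly connected codes that arises
along the way in [\ref{nvz}].

The closest earlier argument is that of Davies, Hatzel, Knauer, McCarty and
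Ueckerdt [\ref{dhkmu}], who proved that cosimple $\bF$-representable matroids
of large girth have an $M(K_t)$- or $M(K_t)^*$-minor. The idea of finding a
small circuit by applying a packing bound to the matrix $A$ of a representation
$[\,I \mid A\,]$ appears in their work, and we use it in dual form. They rely
on Haussler's packing lemma [\ref{haussler}] and on a growth rate theorem of
Geelen and Whittle [\ref{gw}]. Here two standard elementary arguments, credited
and proved in Section~\ref{shattering}, take the place of the packing lemma,
and the explicit matrix of Section~\ref{twosymbols} removes the need for a
growth rate theorem.

\section{Preliminaries}

We work directly with codes and matrices; no matroid theory is needed.

\subsection*{Notation}
Coordinates are indexed by finite ordered sets, and we use the order to
identify $\bF^E$ with $\bF^{|E|}$. For $u \in \bF^E$ and $X \subseteq E$, the
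restriction of $u$ to $X$ is denoted by $u|X$, and for $S \subseteq \bF^E$ we
put $S|X = \{u|X : u \in S\}$. Spans and row spaces are taken over $\bF$, and
logarithms are natural. Our definition of a minor does not allow coordinates to
be scaled or permuted, so Theorem~\ref{main} also holds under definitions that
do.

\subsection*{Generator matrices}
The following standard observation turns the search for a minor into a search
for a submatrix.

\begin{lemma}\label{standard}
  For each $[n,k,d]$ code $C$ over $\bF$, there is a $k \times (n-k)$ matrix
  $A$ over $\bF$ such that
  \begin{enumerate}[(i)]
    \item any two rows of $A$ differ in at least $d-2$ positions, and
    \item the row space of each submatrix of $A$ is a minor of $C$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Take a $k \times n$ generator matrix of $C$ in reduced row echelon form, and
  let $A$ consist of its non-pivot columns. The difference of two rows of the
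  generator matrix is a codeword that is nonzero in exactly two pivot
  positions. It has weight at least $d$, which gives (i).

  The entry of a codeword in a pivot position is the coefficient of the
  corresponding row, so shortening there removes that row and its pivot column
  from the generator matrix. To obtain (ii), remove the unwanted rows in this
  way and then puncture at the remaining unwanted columns.
\end{proof}

\section{Shattering}\label{shattering}

This section shows that a large set of words that are pairwise far apart must
display, on some set of coordinates, all words in two symbols.

A \emph{box} on a finite set $E$ is a product $P = \prod_{x \in X} P_x$, where
$X \subseteq E$ and each $P_x$ is a two-element subset of $\bF$. The set $X$ is
part of the data of the box, and $|X|$ is its \emph{dimension}. A set
$S \subseteq \bF^E$ \emph{shatters} $P$ if $P \subseteq S|X$. There is one box
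of dimension zero, and every nonempty $S$ shatters it.

Our first lemma is a version of the Sauer--Shelah lemma
[\ref{sauer},\,\ref{shelah}] for larger alphabets. Such versions are due to
Natarajan [\ref{natarajan}] and to Haussler and Long [\ref{hl}]; the device of
counting the shattered objects is due to Pajor [\ref{pajor}].

\begin{lemma}\label{boxes}
  Each set $S \subseteq \bF^E$ shatters at least $|S|$ boxes.
\end{lemma}
\begin{proof}
  We use induction on $|E|$, the case $E = \varnothing$ being trivial. Fix
  $e \in E$, and for $a \in \bF$ let $S_a = \{u|(E-e) : u \in S,\ u_e = a\}$.
  For a box $P$ on $E-e$, let $j(P)$ be the number of $a \in \bF$ for which
  $S_a$ shatters $P$. By induction,
  \[ \sum_P j(P) \ge \sum_{a \in \bF} |S_a| = |S|. \]
  If $j(P) \ge 1$, then $S$ shatters $P$. It also shatters $P \times \{a,b\}$,
  with the new factor in position $e$, whenever $a \ne b$ and both $S_a$ and
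  $S_b$ shatter $P$. Thus $P$ yields $1 + \binom{j(P)}{2} \ge j(P)$ boxes
  shattered by $S$. Different choices of $P$ yield different boxes, and the
  lemma follows.
\end{proof}

We combine this with random sampling of coordinates, as in Dudley's packing
bound [\ref{dudley}].

\begin{lemma}\label{cube}
  Let $t \in \bZ^+$ and $s = q^2t$. Let $|E| \le n$, and let
  $S \subseteq \bF^E$ be a set of $k \ge 3$ words, any two of which differ in
  at least $h$ positions. If
  \[ h > 3q^2 n k^{-1/s} \log k, \]
  then there are a $t$-element set $X \subseteq E$ and distinct $a,b \in \bF$
  such that $\{a,b\}^X \subseteq S|X$.
\end{lemma}
\begin{proof}
  Let $m = \lceil 2(n/h)\log k \rceil$. Since $h \le n$ and $k \ge 3$, we have
  $m \le 3(n/h)\log k$, so the hypothesis gives $(q^2m)^s < k$.

  Draw $m$ elements of $E$ independently and uniformly at random, and let $Y$
  be the set of elements drawn. Two given distinct words of $S$ agree on $Y$
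  with probability at most $(1-h/n)^m \le k^{-2}$. There are fewer than $k^2$
  pairs of words, so we can fix $Y$ with $|Y| \le m$ such that $S|Y$ has $k$
  elements.

  A box on $Y$ is determined by its pairs $(x,P_x)$, and fewer than $q^2m$ such
  pairs are possible. Listing the pairs and padding the list with blanks to
  length $s$, we see that at most $(q^2m)^s < k$ boxes on $Y$ have dimension at
  most $s$. By Lemma~\ref{boxes}, the set $S|Y$ therefore shatters a box of
  dimension greater than $s = q^2t$. As $\bF$ has fewer than $q^2$ two-element
  subsets, some $t$ factors of this box are equal to the same set $\{a,b\}$.
  Let $X$ be the set of their positions.
\end{proof}

\section{Words in Two Symbols}\label{twosymbols}

We next show that two symbols suffice to build every code over the prime field.

\begin{lemma}\label{universal}
  Let $C'$ be a linear code of length $\ell \ge 1$ over $\Fprime$, and let
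  $a,b \in \bF$ be distinct. There is a set $T \subseteq \{a,b\}^{p\ell+1}$
  whose span has $C'$ as a minor.
\end{lemma}
\begin{proof}
  Let $G$ be an $\ell \times \ell$ matrix over $\Fprime$ whose rows span $C'$.
  Its entries lie in $\{0,1,\dotsc,p-1\}$, so $G = G_1 + \dots + G_{p-1}$ for
  some $\{0,1\}$-matrices $G_i$. Consider the $p\ell \times p\ell$ matrix
  \[
    H = \begin{pmatrix}
      G_1     & I      & \cdots & 0 \\
      \vdots  & \vdots & \ddots & \vdots \\
      G_{p-1} & 0      & \cdots & I \\
      0       & I      & \cdots & I
    \end{pmatrix},
  \]
  whose entries are all $0$ or $1$. Its row space consists of the words
  \[ (x_1G_1 + \dots + x_{p-1}G_{p-1},\ x_1 + y,\ \dotsc,\ x_{p-1} + y) \]
  with $x_1,\dotsc,x_{p-1},y \in \bF^\ell$. Such a word vanishes outside its
  first block exactly when every $x_i$ equals $-y$, and its first block is then
  $-yG$. Hence shortening $\rowspace(H)$ at all coordinates outside the first
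  block gives $C'$.

  By symmetry we may assume that $a \ne 0$. Append a zero row and a zero column
  to $H$, replace each $0$ by $a$ and each $1$ by $b$, and let $T$ be the set
  of rows of the resulting matrix. Subtracting the last row from each of the
  others shows that $T$ spans the row space of
  \[
    \begin{pmatrix}
      (b-a)H & 0 \\
      a \ \cdots \ a & a
    \end{pmatrix}.
  \]
  Since $a$ and $b-a$ are nonzero, shortening this code at its last coordinate
  gives $\rowspace(H)$, which has $C'$ as a minor.
\end{proof}

\section{The Main Result}

We can now prove a quantitative form of Theorem~\ref{main}.

\begin{theorem}\label{explicit}
  Let $\ell \in \bZ^+$ and $s = q^2(p\ell+1)$. If $C$ is an $[n,k,d]$ code over
  $\bF$ with $k \ge 3$ and
  \[ \frac{d-2}{n} > \frac{3q^2\log k}{k^{1/s}}, \]
  then every linear code of length $\ell$ over $\Fprime$ is a minor of $C$.
\end{theorem}
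\begin{proof}
  Let $C'$ be such a code, and let $A$ be the matrix that Lemma~\ref{standard}
  provides for $C$. Its $k$ rows pairwise differ in at least $d-2 > 0$
  positions. Apply Lemma~\ref{cube} to these rows, with $h = d-2$ and
  $t = p\ell+1$. We obtain a set $X$ of $p\ell+1$ columns and distinct
  $a,b \in \bF$ such that every word in $\{a,b\}^X$ is the restriction of a row
  of $A$. By Lemma~\ref{universal}, some set $T \subseteq \{a,b\}^X$ spans a
  code with $C'$ as a minor. Since $T$ is the set of rows of a submatrix of
  $A$, its span is a minor of $C$. Hence so is $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  For some $\varepsilon > 0$, the class $\cC$ contains a sequence of $[n,k,d]$
  codes with $k \to \infty$ and $d \ge \varepsilon n$; this is all that we use.
  Fix $\ell \in \bZ^+$. Along the sequence, the left side of the inequality in
  Theorem~\ref{explicit} is eventually at least $\varepsilon/2$, while the
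  right side tends to zero. So all but finitely many codes in the sequence have
  every linear code of length $\ell$ over $\Fprime$ as a minor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
  Necessity is immediate from Theorem~\ref{main}. For sufficiency, recall that
  the linear codes over $\Fprime$ form an asymptotically good class, by the
  Gilbert--Varshamov bound [\ref{varshamov}]. Passing to the $\bF$-span
  preserves length and dimension. It also preserves minimum distance, since
  expanding a word of the span in a basis of $\bF$ over $\Fprime$ shows that
  its support is a union of supports of original codewords.
\end{proof}

\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{dhkmu}
J. Davies, M. Hatzel, K. Knauer, R. McCarty and T. Ueckerdt, Girth in
$\mathrm{GF}(q)$-representable matroids, Bull. London Math. Soc. (2025),
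doi:10.1112/blms.70159; arXiv:2504.21797.

\item\label{dudley}
R. M. Dudley, Central limit theorems for empirical measures, Ann. Probab. 6
(1978), 899--929.

\item\label{ggw}
J. Geelen, B. Gerards and G. Whittle, The highly connected matroids in
minor-closed classes, Ann. Comb. 19 (2015), 107--123.

\item\label{gw}
J. Geelen and G. Whittle, Cliques in dense $\mathrm{GF}(q)$-representable
matroids, J. Combin. Theory Ser. B 87 (2003), 264--269.

\item\label{haussler}
D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with
bounded Vapnik--Chervonenkis dimension, J. Combin. Theory Ser. A 69 (1995),
217--232.

\item\label{hl}
D. Haussler and P. M. Long, A generalization of Sauer's lemma, J. Combin.
Theory Ser. A 71 (1995), 219--240.

\item\label{kashyap}
N. Kashyap, A decomposition theory for binary linear codes, IEEE Trans. Inform.
Theory 54 (2008), 3035--3058.

\item\label{natarajan}
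B. K. Natarajan, On learning sets and functions, Machine Learning 4 (1989),
67--97.

\item\label{nvz}
P. Nelson and S. H. M. van Zwam, On the existence of asymptotically good linear
codes in minor-closed classes, IEEE Trans. Inform. Theory 61 (2015),
1153--1158; arXiv:1404.7771.

\item\label{pajor}
A. Pajor, Sous-espaces $\ell_1^n$ des espaces de Banach, Travaux en Cours 16,
Hermann, Paris, 1985.

\item\label{sauer}
N. Sauer, On the density of families of sets, J. Combin. Theory Ser. A 13
(1972), 145--147.

\item\label{shelah}
S. Shelah, A combinatorial problem; stability and order for models and theories
in infinitary languages, Pacific J. Math. 41 (1972), 247--261.

\item\label{varshamov}
R. R. Varshamov, Estimate of the number of signals in error correcting codes,
Dokl. Akad. Nauk SSSR 117 (1957), 739--741.

\end{list}

\end{document}
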